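\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title{\bf Classification of Invariant Trilinear Forms in Quaternionic Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine constructed two $\g{sp}(4,\BB C)$-invariant trilinear forms
that couple the doubly regular functions to spinor valued functions. They also
showed that the natural form invariant under the conformal algebra
$\g{sl}(4,\BB C)$ fails to do so. We compute the dimension of the space of
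invariant trilinear forms for every triple of irreducible highest or lowest
weight Harish-Chandra modules of either algebra. No unitarity or genericity is
assumed.

It follows that no conformally invariant form exists on any three spaces of
$n$-regular or quasi regular functions, and that the two symplectic forms are
unique up to scalars. We also find that, apart from these two cases, exactly one
series of infinite-dimensional spinor valued modules couples to the doubly
regular functions, and that it does so with multiplicity two.
\end{abstract}

\section{Introduction}

The regular, $n$-regular and quasi regular functions of quaternionic analysis
split into functions regular at the origin and functions regular at infinity.
The two halves are irreducible lowest and highest weight modules over the
conformal algebra $\g{sl}(4,\BB C)$. Three such modules are said to interact if
they carry a non-zero invariant trilinear form.

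Frenkel and Libine \cite{FL} looked for interactions that involve the doubly
regular functions ${\cal F}_2^{\pm}$. They showed that the conformally invariant
form given by multiplication and integration does not couple these to the regular
functions. After reducing the symmetry to $\g{sp}(4,\BB C)$, they obtained their
main result, the construction of two non-zero invariant forms. On irreducible
subquotients these forms read
\begin{equation}  \label{FL-forms}
{\cal V}^+_{3-dim} \times {\cal V}^+_{3-dim} \times {\cal F}_2^- \to \BB C,
\qquad
{\cal U}^+_{res} \times {\cal U}^+_{res} \times {\cal F}_2^- \to \BB C,
\end{equation}
and there are similar forms with the signs reversed. Here ${\cal V}^+_{3-dim}$
consists of the solutions of the three-dimensional Dirac equation, and
${\cal U}^+_{res}$ of the restricted quasi regular functions. One would like to
know whether these forms are unique, which other modules can take the place of the
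three factors, and whether a conformally invariant form of some other kind exists.

We answer these questions by treating all triples of irreducible highest and
lowest weight modules. Write $\g g=\g{so}(d+2,\BB C)$, so that $d=3$ gives
$\g{sp}(4,\BB C)$ and $d=4$ gives $\g{sl}(4,\BB C)$. The problem is to find
\[
N(L,L';L'') = \dim \Hom_{\g g}(L \otimes L', L'')
\]
for irreducible lowest weight modules $L$, $L'$, $L''$. Suppose that they are
infinite-dimensional, and expand the character of $L \otimes L'$ in characters of
generalized Verma modules. The coefficients $m(\nu)$ are explicit alternating sums
of Clebsch-Gordan numbers. We prove (Theorem \ref{main}) that $N=0$ when $L''$ has
Gelfand-Kirillov dimension $d-1$. Otherwise $N$ is the coefficient at the lowest
weight of $L''$, unless $L''$ has the infinitesimal character of a
finite-dimensional module $F$. In that case $N$ is one of
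\[
m_d+\beta, \qquad m_{d-2}-m_{d-3}+\dots+(-1)^d m_0+\beta, \qquad m_0,
\]
according to the position of $L''$ in its block. Here $m_0,\dots,m_d$ are the
coefficients along the Bernstein-Gelfand-Gelfand (BGG) resolution of $F$, and
$\beta$ is a correction that we compute in all cases. Triples with a
finite-dimensional factor are settled in Proposition \ref{finite}.

In particular, no conformally invariant form exists on any three spaces of
$n$-regular or quasi regular functions (Corollary \ref{nogo}). The forms
\eqref{FL-forms} are unique, and the second one has no analogue for $n \ne 2$
(Corollary \ref{table}). The first two factors in \eqref{FL-forms} are the spinor
valued modules $L(\Delta;\frac12)$ with $\Delta=1$ and $\Delta=\frac12$. Among the
infinite-dimensional modules of this family, the only others that can replace them
have $\Delta=0,-1,-2,\dots$, and each of those carries exactly two independent
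forms (Corollary \ref{spinor}).

Several special cases are known. Products of unitary modules are completely
reducible, so their characters determine them. Those that arise from the
metaplectic representation were decomposed by Kashiwara and Vergne \cite{KV},
Flato and Fronsdal \cite{FF} and Heidenreich \cite{He}. In particular, the
existence and uniqueness of the first form in \eqref{FL-forms} follow from
\cite{FF}. Without unitarity, Kobayashi \cite{Ko} gave branching laws for
generalized Verma modules in the Grothendieck group, and Somberg \cite{So} studied
singular vectors in products of scalar ones. If one factor is an irreducible
generalized Verma module, then by the argument of K{\aa}hrstr\"om \cite{Ka} the
product is a tilting module, and its character again suffices. Products of
Verma modules for $\g{sl}(2,\BB C)$ are understood at all parameters \cite{KP,Mu}.
Character identities for products of non-unitary scalar and spinor singletons
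appear in \cite{BG,BBB}. The authors of \cite{BBB} point out that such identities
do not tell which sums are direct, and Brust and Hinterbichler \cite{BH} found
non-split summands in the scalar case. To our knowledge, the general multiplicity
formula has not been obtained before.

The proof regards $L\otimes L'$ as a module over a polynomial ring in $d$
variables. This module has no torsion, which confines its higher homology to at
most three positions in each BGG resolution. Poincar\'e duality for
$(\g g,\g k)$-cohomology then turns these higher terms into the missing
information about homomorphisms. Modules that are of neither highest nor lowest
weight, such as the middle components of the Laurent polynomial spaces in
\cite{FL}, are not considered.

The paper is organized as follows. Section \ref{S2} recalls the irreducible modules
and locates the function spaces among them. In Section \ref{S3} we prove the
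absence of torsion and reduce the torsion modules to four examples. Section
\ref{S4} counts homomorphisms into a self-dual module without torsion, and Section
\ref{S5} computes the data needed to apply this count to $L\otimes L'$. The
classification and its consequences are in Section \ref{S6}.

\section{Lowest Weight Modules}  \label{S2}

\subsection{Basics}

We write elements of $\g g$ as $2\times2$ block matrices, as in \cite{FL}, and put
$D=\frac12\bigl(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\bigr)$. The
eigenspaces of $\operatorname{ad}D$ for the eigenvalues $-1,0,1$ give
\[
\g g=\g p^-\oplus\g k\oplus\g p^+, \qquad \g k=\BB CD\oplus\g{so}(d,\BB C),
\qquad \dim\g p^{\pm}=d.
\]
Eigenvalues of $D$ are called {\em energies}. The irreducible finite-dimensional
$\g k$-modules, or $K$-types, are denoted by $V_\nu$. Here $\nu=(\Delta;j)$ for
$d=3$ and $\nu=(\Delta;j_1,j_2)$ for $d=4$, with energy $\Delta\in\BB C$ and spins
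in $\frac12\BB Z_{\ge0}$. The {\em twist} of $\nu$ is $\Delta-j$, respectively
$\Delta-j_1-j_2$. We also use square brackets for the coordinates
\[
[x;y]=[\tfrac32-\Delta;\,j+\tfrac12], \qquad
[x;y_1,y_2]=[2-\Delta;\,j_1+j_2+1,\,j_1-j_2].
\]
These are the standard coordinates of the highest weight plus $\rho$ for a Borel
subalgebra containing $\g p^-$.

Let ${\cal O}$ be the category of $\g g$-modules that are direct sums of
finite-dimensional eigenspaces of $D$, with energies in a finite union of sets
$\Delta+\BB Z_{\ge0}$. It is closed under tensor products. It contains the
generalized Verma modules $M(\nu)=U(\g g)\otimes_{U(\g k\oplus\g p^-)}V_\nu$, and
its irreducible objects are their irreducible quotients $L(\nu)$. We call these the
irreducible lowest weight modules. Their restricted duals $L(\nu)^*$ are the
irreducible highest weight modules. Twisting $X^*$ by the Chevalley involution gives
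a duality $X\mapsto X^\vee$ on ${\cal O}$. It commutes with tensor products and
fixes every $L(\nu)$. The letter $F$, with or without indices, always denotes a
finite-dimensional $\g g$-module.

Let $S=U(\g p^+)$, a polynomial ring in $d$ variables. Let $\g m=\g p^+S$, and let
$Q\in S$ be the $\g{so}(d)$-invariant quadratic form. The words ``free'' and
``torsion'' always refer to $S$. Put
$H_q(X)=H_q(\g p^+,X)=\operatorname{Tor}^S_q(\BB C,X)$. We use two standard facts.
First, $M(\nu)\otimes Y$ is free, and $H_0(M(\nu)\otimes Y)\simeq V_\nu\otimes Y$ as
a $\g k$-module. Second, $F\otimes Y$ has a finite filtration by $S$-submodules with
quotients isomorphic to $Y$. Thus the absence of torsion and the vanishing of $H_q$
pass from $Y$ to $F\otimes Y$.

Define integers $m(\nu)=m_X(\nu)$ by $\ch X=\sum_\nu m_X(\nu)\ch M(\nu)$. The
Koszul complex gives
\begin{equation}  \label{euler}
m_X(\nu)=\sum_q(-1)^q\,[H_q(X):V_\nu],
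\end{equation}
and multiplication of characters gives
\begin{equation}  \label{CG}
m_{L\otimes L'}(\nu)=\sum_{\mu,\mu'}m_L(\mu)\,m_{L'}(\mu')\,
[V_\mu\otimes V_{\mu'}\otimes S:V_\nu].
\end{equation}

\subsection{Blocks}

The following description is known \cite{BC,ES}. An explicit list for the
conformal algebras is in Subsection 4.4 of \cite{STV}.

\begin{thm}  \label{blocks}
Every module in ${\cal O}$ is a direct sum of modules of finite length, each of
which has all its composition factors in one block. There are three kinds of blocks.
\begin{enumerate}
\item
There is a {\em regular} block for each irreducible $F$. Let the highest weight of
$F$ plus $\rho$ be $(a,b)$ with $a>b>0$, respectively $(a,b,c)$ with $a>b>|c|$. The
block consists of the modules $L_p(F)=L(\lambda_p)$, where $\lambda_p=\lambda_p(F)$
are given by
\begin{align*}
d=3:\quad &\lambda_0=[a;b],\quad\lambda_1=[b;a],\quad\lambda_2=[-b;a],\quad
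\lambda_3=[-a;b];\\
d=4:\quad &\lambda_0=[a;b,c],\quad\lambda_1=[b;a,c],\quad\lambda_2=[c;a,b],\quad
\lambda_{2'}=[-c;a,-b],\\
&\lambda_3=[-b;a,-c],\quad\lambda_4=[-a;b,-c].
\end{align*}
Put $M_p=M(\lambda_p)$, except that $M_2=M(\lambda_2)\oplus M(\lambda_{2'})$ for
$d=4$. There is a minimal free resolution by $\g g$-maps, the BGG resolution,
\[
0\to M_d\to\dots\to M_1\to M_0\to F\to0.
\]
Let $\Omega_p(F)$ be the cokernel of $M_{p+1}\to M_p$. Then $L_p(F)=\Omega_p(F)$ if
$d=3$, and also if $d=4$ and $p=0,3,4$. For $d=4$ and $p=2,2'$ there are exact
sequences
\begin{equation}  \label{small-seq}
0\to M_4\to\Omega_1(F)\to L_1(F)\to0,\qquad
0\to L_3(F)\to M(\lambda_p)\to L_p(F)\to0.
\end{equation}
\item
A {\em short} block consists of $L(\nu)$ and $L(\nu')=M(\nu')$, and there is an
exact sequence
\[
0\to M(\nu')\to M(\nu)\to L(\nu)\to0.
\]
For $d=3$ we have $\nu=[x;y]$ and $\nu'=[-x;y]$, where $x\in\frac12\BB Z_{>0}$ and
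$x-y\notin\BB Z$. For $d=4$ we have $\nu=[x;y_1,y_2]$ and $\nu'=[-x;y_1,-y_2]$,
where $x>0$ and $x\in\{y_1,|y_2|\}$.
\item
Every other block consists of one module $L(\nu)=M(\nu)$.
\end{enumerate}
\end{thm}

The theorem gives $m_L$ for every irreducible $L$, so \eqref{CG} is explicit.
For a module $X$ and an irreducible $F$ we put $m_p=m_X(\lambda_p)$, except that
$m_2=m_X(\lambda_2)+m_X(\lambda_{2'})$ for $d=4$. We also put
\[
\chi=m_d-m_{d-1}+\dots+(-1)^dm_0.
\]
Note that the twist of $\lambda_d(F)$ equals $a-b+d-1$, which is at least $d$.

We call an infinite-dimensional irreducible module {\em small} if it is a torsion
module, and {\em large} if it has no torsion. Counting ranks over $S$ shows that the
small modules are the $L(\nu)$ in part 2 and, for $d=4$, the modules $L_1(F)$,
$L_2(F)$, $L_{2'}(F)$. The other infinite-dimensional irreducible modules embed in
free modules and are large.

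Tensoring the BGG resolution with any $Y\in{\cal O}$ gives
\begin{equation}  \label{shift}
H_q(\Omega_p(F)\otimes Y)\simeq H_{q+p}(F\otimes Y),\qquad q\ge1.
\end{equation}
Also $H_d(F)=V_{\lambda_d}$. For $d=4$, the sequences \eqref{small-seq} give
\begin{equation}  \label{homology}
\begin{array}{c|cccc}
Y & H_1(Y) & H_2(Y) & H_3(Y) & H_4(Y)\\ \hline
L_1(F) & V_{\lambda_2}\oplus V_{\lambda_{2'}}\oplus V_{\lambda_4} & V_{\lambda_3}
& V_{\lambda_4} & 0\\
L_2(F),\ L_{2'}(F) & V_{\lambda_3} & V_{\lambda_4} & 0 & 0
\end{array}
\end{equation}

We use translation functors as in Chapter 7 of \cite{Hu}. They are direct summands
of functors $F\otimes(\cdot)$. Let $\lambda$, $\lambda'$ be dominant $\rho$-shifted
weights with integral difference. If they lie in the same facet, translation sends
$L(w\lambda)$ to $L(w\lambda')$. Suppose that $\lambda$ is regular and $\lambda'$
lies on the wall of one simple reflection $s$. Then translation to the wall sends
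$M(w\lambda)$ to $M(w\lambda')$, or to zero if $w\lambda'$ is not a $K$-type. The
adjoint functor sends $M(w\lambda')$ to an extension of $M(w\lambda)$ and
$M(ws\lambda)$, in which the module of lower energy is the submodule.

\subsection{Spaces of Regular Functions}  \label{dictionary}

The module $M(\nu)^\vee$ is the space of all $V_\nu$-valued polynomials on
$\BB C^d$, and $L(\nu)$ is its unique irreducible submodule. The lowest weights of
the function spaces of \cite{FL} can be read off from the actions listed there.

For $d=4$, the harmonic functions are ${\cal H}^+=L(1;0,0)$. The left and right
$n$-regular functions ${\cal F}_n^+$, ${\cal G}_n^+$ are $L(1+\frac n2;0,\frac n2)$
and $L(1+\frac n2;\frac n2,0)$; the case $n=1$ gives the regular functions. The
quasi regular functions are $L(\frac12;\frac12,0)$ and $L(\frac12;0,\frac12)$. All
of these are small. Abbreviate $L_p=L_p(\BB C)$. Then $L_2$ and $L_{2'}$ are the
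doubly regular functions. Their $K$-types are $(2+k;1+\frac k2,\frac k2)$, $k\ge0$,
and the mirror images of these, all of twist $1$. The module $L_1$ is the space of
biharmonic polynomials modulo constants. By \eqref{small-seq} it is isomorphic to
$\g m/Q^2S$, so its $K$-types have twist $0$ or $2$.

For $d=3$ we have
\[
{\cal H}^+_{3-dim}=L(\tfrac12;0),\quad{\cal V}^+_{3-dim}=L(1;\tfrac12),\quad
{\cal U}^+_{res}=M(\tfrac12;\tfrac12),\quad
{\cal F}^+_n\simeq{\cal G}^+_n\simeq L(1+\tfrac n2;\tfrac n2).
\]
The first two are small and the last two are large. For $n\ge2$ we have
${\cal F}_n^+=L_2(F)$ with $(a,b)=(\frac{n+1}2,\frac{n-1}2)$, while ${\cal F}_1^+$
forms a block by itself.

The functions regular at infinity are the duals of the modules just listed. In both
dimensions we write ${\cal H}$ for the module of harmonic polynomials. It is
isomorphic to $S/QS$ with energies raised by $\frac d2-1$, so all its $K$-types have
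twist $\frac d2-1$.

\section{Torsion in Tensor Products}  \label{S3}

\subsection{Absence of Torsion}

\begin{lem}  \label{torsion}
Let $L,L'\in{\cal O}$ be irreducible and infinite-dimensional. Then $H_d(L)=0$, and
$L\otimes L'$ has no torsion.
\end{lem}

\begin{proof}
The $S$-module $L$ is finitely generated, and its associated primes are
$\g k$-stable. The group $\BB C^\times\times SO(d,\BB C)$ has three orbits on
$\BB C^d$, so these primes are among $0$, $QS$ and $\g m$. Since
$(\operatorname{ad}\g p^+)^3=0$, moving an element of $\g g$ past a polynomial
involves at most two derivatives of that polynomial. Hence
$I^{k+2}\g g\subset U(\g g)I^k$ for every ideal $I\subset S$, and the vectors killed
by a power of $I$ form a $\g g$-submodule.

If $\g m$ were associated, $L$ would therefore be finite-dimensional. So $L$ has no
$\g p^+$-invariant vectors, which means that $H_d(L)=0$. If $QS$ is associated, then
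a power of $Q$ kills $L$. Thus $L$ has exactly one associated prime, $0$ or $QS$.
Let $\Sigma$ be the corresponding variety, $\BB C^d$ or the cone $Q=0$.

It follows that $L$ has a finite filtration whose quotients embed in free
$\BB C[\Sigma]$-modules. For the cone, take the kernels of the powers of $Q$. Each
quotient embeds in $\ker Q\subset L$, so it is a finitely generated module without
torsion over the domain $S/QS$. Consequently $L\otimes L'$ has a finite filtration
whose quotients embed in free modules over the domain $\BB C[\Sigma\times\Sigma']$.
The ring $S$ acts through the addition map $\Sigma\times\Sigma'\to\BB C^d$. This map
is onto, because every vector is a sum of two null vectors. So $S$ embeds in
$\BB C[\Sigma\times\Sigma']$, and the lemma follows.
\end{proof}

\begin{lem}  \label{short}
Let $Y$ have finite length and lie in a block that is not regular. If $Y$ has no
torsion, then it is free. If $Y$ is a torsion module, then it is a direct sum of
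copies of the small module of the block.
\end{lem}

\begin{proof}
Only a short block $\{\nu,\nu'\}$ needs an argument. The eigenspace of $Y$ at the
energy of $\nu$ is $V_\nu\otimes\BB C^k$ for some $k$, and $\g p^-$ kills it. We get
a map $M(\nu)\otimes\BB C^k\to Y$. Its kernel lies in $M(\nu')\otimes\BB C^k$, so it
equals $M(\nu')\otimes W$ for a subspace $W\subset\BB C^k$. Its cokernel has only
the composition factor $M(\nu')$, so it is free. If $Y$ has no torsion, then $W=0$
and $Y$ is free. If $Y$ is a torsion module, then the cokernel vanishes and
$W=\BB C^k$.
\end{proof}

\subsection{Reduction of the Small Modules}

Let ${\cal C}$ be the class of direct summands of the modules $F\otimes{\cal H}$,
where $F$ need not be irreducible. It is closed under finite direct sums, under
passing to summands and under tensoring with finite-dimensional modules. Since
${\cal H}$ has a free resolution of length one, $H_2$ vanishes on ${\cal C}$.

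\begin{lem}  \label{reduction}
\begin{enumerate}
\item The small module of every short block belongs to ${\cal C}$.
\item Let $d=4$, let $p\in\{1,2,2'\}$, and let $F_2$ be irreducible. For every $F_1$
there is $C\in{\cal C}$ with
\[
F_1\otimes L_p(F_2)\simeq C\oplus\bigoplus_F L_p(F)^{\oplus[F_1\otimes F_2:F]}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
1. For $d=3$, each weight $\nu=[x;y]$ in question is dominant and regular, and it
differs from the weight $[1;\frac12]$ of ${\cal H}$ by an integral weight. So
$L(\nu)$ is a translate of ${\cal H}$.

For $d=4$, the weights $\nu$ fall into the families $[a;a,c]$, $[b;a,b]$ and
$[b;a,-b]$, one for each wall. The small modules in one family are translates of
each other. The first family contains the weight $[1;1,0]$ of ${\cal H}$. Tensor
$\ch{\cal H}=\ch M[1;1,0]-\ch M[-1;1,0]$ with the sum of the two 4-dimensional
representations, whose weights are $(\pm\frac12,\pm\frac12,\pm\frac12)$. The terms
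$M[\frac12;\frac32,\pm\frac12]$ occur and do not cancel. By Lemma \ref{short}, the
modules $L[\frac12;\frac32,\pm\frac12]$ are direct summands of the product. They
belong to the other two families.

2. First let $F_1$ be one of the three fundamental representations. These are
minuscule. So the weights $(a,b,c)+\mu$, where $(a,b,c)$ belongs to $F_2$ and $\mu$
is a weight of $F_1$, are dominant and give distinct infinitesimal characters. The
regular ones correspond to the constituents $F$ of $F_1\otimes F_2$, each of
multiplicity one. The corresponding component of $F_1\otimes L_p(F_2)$ is the
translate $L_p(F)$. The singular components are torsion modules, so they belong to
${\cal C}$ by Lemma \ref{short} and part 1.

Now consider the split Grothendieck group of modules of finite length modulo
${\cal C}$. It is a module over the representation ring of $\g g$. We have shown that
the additive map $F\mapsto L_p(F)$ commutes with multiplication by the generators of
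this ring, hence with multiplication by every element. So the asserted formula holds
in this group. By \eqref{homology}, $L_p(F)\notin{\cal C}$. The Krull-Schmidt
theorem now gives the isomorphism.
\end{proof}

\section{Cohomology of Self-Dual Modules}  \label{S4}

\begin{df}
A module $X\in{\cal O}$ is {\em good} if it has no torsion and $X^\vee\simeq X$.
\end{df}

If $X$ is good, so is $F\otimes X$. By Lemma \ref{torsion}, the product of two
infinite-dimensional irreducible modules is good.

All Ext groups are taken in the category of $(\g g,\g k)$-modules. For good $X$,
Shapiro's lemma and self-duality give
\[
h_q(\nu):=\dim\Ext^q(M(\nu),X)=[H^q(\g p^-,X):V_\nu]=[H_q(X):V_\nu].
\]
For irreducible $F$ we define
\begin{align*}
e_k(F,X)&=\dim\Ext^k(F,X)=\dim H^k(\g g,\g k;F^*\otimes X),\\
b_q(F,X)&=\dim\Ext^q(M_d,X),\\
r(F,X)&=\operatorname{rank}\bigl(\Ext^1(M_{d-1},X)\to\Ext^1(M_d,X)\bigr).
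\end{align*}
These numbers are finite, non-negative and additive on direct sums. We omit the
arguments when they are clear. Clearly
\begin{equation}  \label{linear}
e_k(F,F_0\otimes X)=\sum_{F'}[F_0\otimes F':F]\,e_k(F',X).
\end{equation}
Poincar\'e duality \cite[Chapter I]{BW} says that $H^k(\g g,\g k;Y)$ is dual to
$H^{2d-k}(\g g,\g k;Y^*)$ for $Y\in{\cal O}$. Twisting by the Chevalley involution
replaces $Y^*$ by $Y^\vee$ and does not change these dimensions. Hence
\begin{equation}  \label{poincare}
e_k(F,X)=e_{2d-k}(F,X)\qquad\text{for good $X$}.
\end{equation}

\subsection{Translation to the Walls}

\begin{lem}  \label{walls}
Let $X$ be good and $q\ge1$.
\begin{enumerate}
\item If $\nu$ is not in a regular block, then $h_q(\nu)=0$.
\item In every regular block, $h_q(\lambda_p)=h_{q+1}(\lambda_{p+1})$ for
$0\le p<d$. For $d=4$ this remains true with $\lambda_{2'}$ in place of $\lambda_2$.
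\item For $d=4$, formula \eqref{linear} holds with $b_q$ in place of $e_k$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The components of $X$ outside the regular blocks are free by Lemma \ref{short}.
The components in regular blocks do not have the infinitesimal character of
$M(\nu)$.

2. The weights $\lambda_p$ and $\lambda_{p+1}$ are adjacent across a wall.
Translation from that wall gives an exact sequence
\[
0\to M(\lambda_p)\to P\to M(\lambda_{p+1})\to0,
\]
where $P$ is a direct summand of some $F_0\otimes M(\nu)$ with $\nu$ singular. For
$q\ge1$ the group $\Ext^q(P,X)$ is a summand of $\Ext^q(M(\nu),F_0^*\otimes X)$,
which vanishes by part 1. Now use the long exact sequence.

3. Let $F_0$ be fundamental. As in the proof of Lemma \ref{reduction},
$F_0^*\otimes M(\lambda_4(F))$ is the direct sum of the $M(\lambda_4(F'))$, for
$F'\subset F_0^*\otimes F$, and of some $M(\nu)$ with $\nu$ singular. The latter do
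not contribute to $\Ext^q(\,\cdot\,,X)$, so the formula holds. By induction it holds
when $F_0$ is a tensor product of fundamental representations. Such products span
the representation ring, and both sides are additive in $F_0$.
\end{proof}

\subsection{Counting Homomorphisms}

\begin{prop}  \label{count}
Let $X$ be good, with $H_q(X)=0$ for $q\ge d-1$. Fix an irreducible $F$.
\begin{enumerate}
\item
In the block of $F$, the numbers $h_q(\nu)$ with $q\ge1$ vanish, except possibly for
\[
h_1(\lambda_d)=b_1,\qquad h_2(\lambda_d)=h_1(\lambda_{d-1})=b_2.
\]
\item
We have $r\le\min(b_1,b_2)$ and
\[
e_{d+2}=b_2,\qquad e_{d+1}=b_1-r,\qquad e_d\le h_0(\lambda_d)+b_2.
\]
\item
Suppose that $r=0$, and put $\beta=b_1-b_2$. Then $2\beta=e_d-\chi$, and
\begin{align*}
\dim\Hom(\Omega_d(F),X)&=m_d+\beta,\\
\dim\Hom(\Omega_{d-1}(F),X)&=m_{d-2}-m_{d-3}+\dots+(-1)^dm_0+\beta,\\
\dim\Hom(\Omega_1(F),X)&=m_0.
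\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{walls}, $h_q(\lambda_p)=b_{q+d-p}$ for $q\ge1$. This is zero when
$q+d-p\ge d-1$, which proves part 1. Note that $b_2=0$ if $d=3$.

The BGG resolution gives a spectral sequence
\begin{equation}  \label{ss}
E_1^{p,q}=\Ext^q(M_p,X)\ \Longrightarrow\ \Ext^{p+q}(F,X),\qquad0\le p\le d.
\end{equation}
Outside the row $q=0$, only the terms at $(d-1,1)$, $(d,1)$ and $(d,2)$ can be
non-zero. Their dimensions are $b_2$, $b_1$ and $b_2$. Apart from the first
differential along the row $q=0$, the only possible differential is
$E_1^{d-1,1}\to E_1^{d,1}$, of rank $r$. This proves part 2 and shows that $e_k=0$
for $k>d+2$. It also shows that, for $k<d$, the $k$-th cohomology of the complex
$\Hom(M_\bullet,X)$ has dimension $e_k$.

Let $r=0$. By \eqref{poincare},
\[
e_{d-1}=b_1,\qquad e_{d-2}=b_2,\qquad e_k=0\quad(k<d-2).
\]
By \eqref{euler}, the Euler characteristic of \eqref{ss} gives
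$\chi=e_d-2b_1+2b_2$. Formula \eqref{euler} also gives $h_0(\lambda_d)=m_d+\beta$,
and $\dim\Hom(M_p,X)=m_p$ for $p\le d-2$. Since $\Omega_d(F)=M_d$, the first of the
three formulas follows.

The space $\Hom(\Omega_p(F),X)$ consists of the $p$-cocycles of
$\Hom(M_\bullet,X)$. Its dimension $z_p$ therefore satisfies
\[
z_0=e_0=0,\qquad z_p=e_p+m_{p-1}-z_{p-1}\quad(1\le p\le d-1).
\]
We have $e_1=0$ in both dimensions, and $e_{d-1}-e_{d-2}=\beta$. The other two
formulas follow.
\end{proof}

\section{Products of Two Irreducible Modules}  \label{S5}

In this section $L$ and $L'$ are irreducible and infinite-dimensional, and
$X=L\otimes L'$. We check the hypotheses of Proposition \ref{count} and compute
$\beta$. Note that the hypotheses, including $r=0$, hold whenever $H_q(X)=0$ for
$q\ge2$.

\subsection{Products with a Large Factor}

\begin{lem}  \label{large}
Suppose that $L$ or $L'$ is large. Then $H_q(X)=0$ for all $q\ge1$, except when
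$d=3$, $L=L_1(F_1)$ and $L'=L_1(F_2)$. In that case $H_q(X)=0$ for $q\ge2$, and
$b_1(F,X)=[F_1\otimes F_2:F]$.
\end{lem}

\begin{proof}
Let $q\ge1$. If one factor is a generalized Verma module, then $X$ is free. If
$L=L_{d-1}(F_1)$, then $H_q(X)=H_{q+d-1}(F_1\otimes L')$ by \eqref{shift}, and this
vanishes by Lemma \ref{torsion}.

Up to the order of the factors, it remains to take $d=3$ and $L=L_1(F_1)$, with $L'$
small or $L'=L_1(F_2)$. Then $H_q(X)=H_{q+1}(F_1\otimes L')$. A small $L'$ has a
free resolution of length one, so this vanishes. If $L'=L_1(F_2)$, a second
application of \eqref{shift} gives $H_q(X)=H_{q+2}(F_1\otimes F_2)$. Finally,
$H_3(F)=V_{\lambda_3(F)}$.
\end{proof}

\subsection{Products of Two Small Modules}

For $d=4$ and $p,p'\in\{1,2,2'\}$ put
\[
\varepsilon_{11}=2,\qquad\varepsilon_{22}=\varepsilon_{2'2'}=1,\qquad
\varepsilon_{pp'}=0\quad(p\ne p').
\]

\begin{lem}  \label{base}
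\begin{enumerate}
\item
Let $X={\cal H}\otimes Y$, where $Y={\cal H}$, or $d=4$ and $Y$ is one of $L_1$,
$L_2$, $L_{2'}$. Then $H_q(X)=0$ for $q\ge2$, and $e_d=e_{d+2}=0$ for all $F$.
\item
Let $d=4$ and $X=L_p\otimes L_{p'}$ with $p,p'\in\{1,2,2'\}$. Then $H_q(X)=0$ for
$q\ge3$, and $r=0$ for all $F$. If $F\ne\BB C$, then $e_4=e_6=0$. If $F=\BB C$, then
$e_4=\varepsilon_{pp'}$, while $e_6$ is $1$ for $p=p'=1$ and $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $\lambda_d(F)$ has twist at least $d$. By part 2 of Proposition
\ref{count}, $e_d=e_{d+2}=0$ whenever $h_0(\lambda_d)=b_2=0$.

1. Tensor the resolution of ${\cal H}$ with $Y$. This shows that $H_q(X)=0$ for
$q\ge2$, and that $H_0(X)$ is a quotient of $Y$ with energies raised by
$\frac d2-1$. By Subsection \ref{dictionary}, its twists are at most $1$ if $d=3$
and at most $3$ if $d=4$. So $h_0(\lambda_d)=0$.

2. The modules $L_2$ and $L_{2'}$ are unitary, and their products are known
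\cite{KV,He}:
\begin{align*}
L_2\otimes L_2&\simeq L(4;0,0)\oplus L(4;1,0)\oplus
\bigoplus_{k\ge0}L(4+k;2+\tfrac k2,\tfrac k2),\\
L_2\otimes L_{2'}&\simeq\bigoplus_{k\ge0}L(4+k;1+\tfrac k2,1+\tfrac k2).
\end{align*}
The product $L_{2'}\otimes L_{2'}$ is the mirror image of the first one. Every
summand is large, so it has $H_q=0$ for $q\ge2$. The only summand whose lowest
weight has twist at least $4$ is $L(4;0,0)=M(\lambda_4(\BB C))$. For this summand
the spectral sequence \eqref{ss} with $F=\BB C$ has only the one-dimensional term
$E_1^{4,0}$. This settles the cases $p,p'\in\{2,2'\}$.

Now let $X=L_1\otimes Y$ with $Y=L_{p'}$. Tensor $Y$ with the exact sequences
\[
0\to M(4;0,0)\to\g m\to L_1\to0,\qquad0\to\g m\to S\to\BB C\to0.
\]
We obtain $H_q(X)\simeq H_{q+1}(Y)$ for $q\ge2$, and exact sequences of
$\g k$-modules
\begin{gather}
0\to H_2(Y)\to H_1(X)\to Y[4]\to H_0(\g m\otimes Y)\to H_0(X)\to0,\label{seq1}\\
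0\to H_1(Y)\to H_0(\g m\otimes Y)\to\g mY\to0.\label{seq2}
\end{gather}
Here $Y[4]$ is $Y$ with energies raised by $4$. We read off $H_q(Y)$ from
\eqref{homology}, where now
\[
\lambda_2=(2;1,0),\quad\lambda_{2'}=(2;0,1),\quad
\lambda_3=(3;\tfrac12,\tfrac12),\quad\lambda_4=(4;0,0).
\]
If $p'=2$ or $2'$, then $H_q(X)=0$ for $q\ge2$, and all twists in $H_0(X)$ are at
most $2$. So $r=e_4=e_6=0$.

Finally, let $Y=L_1$. Then $H_2(X)=V_{(4;0,0)}$ and $H_q(X)=0$ for $q\ge3$. The only
possible $K$-type of $H_0(X)$ of twist at least $4$ is $(4;0,0)$. So for
$F\ne\BB C$ we have $b_2=h_0(\lambda_4)=0$, and hence $r=e_4=e_6=0$.

Let $F=\BB C$. The energies in $Y[4]$ are at least $5$, so this term does not affect
any $\lambda_p$. The only $\lambda_p$ that occurs in $\g mY=\g m^2/Q^2S$ is
$\lambda_3$, which occurs once, as $Q\g p^+$. By \eqref{seq1} and \eqref{seq2}, the
non-zero multiplicities in this block are
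\[
h_0(\lambda_2)=h_0(\lambda_{2'})=h_0(\lambda_3)=h_0(\lambda_4)=1,\qquad
h_1(\lambda_3)=1,\qquad h_2(\lambda_4)=1.
\]
Thus $b_1=0$, $r=0$, $e_6=b_2=1$ and $\beta=-1$. Also
$(m_0,\dots,m_4)=(0,0,2,0,2)$, so $\chi=4$. Proposition \ref{count} gives
$e_4=2\beta+\chi=2$.
\end{proof}

\begin{prop}  \label{smallsmall}
Let $L$ and $L'$ be small. Then $H_q(X)=0$ for $q\ge d-1$, and $r=0$ for all $F$. If
one of $L$, $L'$ lies in a short block, then $e_d=b_2=0$. Otherwise $d=4$,
$L=L_p(F_1)$ and $L'=L_{p'}(F_2)$, and we have
\[
e_4=\varepsilon_{pp'}[F_1\otimes F_2:F],\qquad
b_2=\begin{cases}[F_1\otimes F_2:F]&\text{if $p=p'=1$},\\
0&\text{otherwise}.\end{cases}
\]
\end{prop}

\begin{proof}
Call a module {\em negligible} if it is a direct summand of a finite sum of modules
$F_0\otimes{\cal H}\otimes Y$, with $Y$ as in part 1 of Lemma \ref{base}. By that
lemma and \eqref{linear}, a negligible module has $H_q=0$ for $q\ge2$, and
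$e_d=e_{d+2}=0$. If one of $L$, $L'$ lies in a short block, then $X$ is negligible by
Lemma \ref{reduction}.

In the remaining case put $X_0=L_p\otimes L_{p'}$ and
$X_1=F_1\otimes F_2\otimes X_0$. By Lemma \ref{reduction}, $X_1$ is the direct sum
of $X$ and a negligible module. Both $X_0$ and $X_1$ are good and have $H_q=0$ for
$q\ge3$. So for both of them $r=b_1-e_5$. By \eqref{linear} and part 3 of Lemma
\ref{walls}, the vanishing of $r$ for all $F$ passes from $X_0$ to $X_1$. The summand
$X$ inherits the vanishing of $r$ and of $H_q$ for $q\ge3$. Finally, for $k=4,6$,
\[
e_k(F,X)=e_k(F,X_1)=[F_1\otimes F_2:F]\,e_k(\BB C,X_0)
\]
by \eqref{linear} and Lemma \ref{base}, and $b_2=e_6$.
\end{proof}

\section{Invariant Trilinear Forms}  \label{S6}

\subsection{The Classification}

The Chevalley involution interchanges each $L$ with $L^*$. So it is enough to
consider triples that contain at least two lowest weight modules.

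\begin{thm}  \label{main}
Let $\g g$ be $\g{sp}(4,\BB C)$, $d=3$, or $\g{sl}(4,\BB C)$, $d=4$. Let
$L,L',L''$ be infinite-dimensional irreducible lowest weight modules. There is no
non-zero invariant trilinear form on $L\times L'\times L''$. The invariant trilinear
forms on $L\times L'\times(L'')^*$ form a space of dimension
\[
N(L,L';L'')=\begin{cases}
0&\text{if $L''$ is small},\\
m(\nu)&\text{if $L''=M(\nu)$ is not in a regular block},\\
m_d+\beta&\text{if $L''=L_d(F)$},\\
m_{d-2}-m_{d-3}+\dots+(-1)^dm_0+\beta&\text{if $L''=L_{d-1}(F)$},\\
m_0&\text{if $d=3$ and $L''=L_1(F)$}.
\end{cases}
\]
Here $m=m_{L\otimes L'}$ is given by \eqref{CG}, and
\[
\beta=\begin{cases}
[F_1\otimes F_2:F]&\text{if $d=3$, $L=L_1(F_1)$, $L'=L_1(F_2)$},\\
\frac12\bigl(\varepsilon_{pp'}[F_1\otimes F_2:F]-\chi\bigr)
&\text{if $d=4$, $L=L_p(F_1)$, $L'=L_{p'}(F_2)$, $p,p'\in\{1,2,2'\}$},\\
-\frac12\chi&\text{if $L$ and $L'$ are any other pair of small modules},\\
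0&\text{in all other cases}.
\end{cases}
\]
\end{thm}

\begin{proof}
Put $X=L\otimes L'$. A non-zero form on $L\times L'\times L''$ would give a
surjection $X\to(L'')^*$. This is impossible, since the energies of $(L'')^*$ are
not bounded below.

A form on $L\times L'\times(L'')^*$ is the same as a $\g g$-map from $X$ to the
$\g k$-finite dual of $(L'')^*$, which is $L''$. Applying the duality, we get
$N(L,L';L'')=\dim\Hom(L'',X)$. By Lemma \ref{torsion} this is zero for small $L''$.
If $L''=M(\nu)$ is not in a regular block, it equals $h_0(\nu)$, which is $m(\nu)$ by
Lemma \ref{walls} and \eqref{euler}.

In the remaining cases $L''$ is one of $\Omega_d(F)$, $\Omega_{d-1}(F)$,
$\Omega_1(F)$. Proposition \ref{count} applies by Lemma \ref{large} and Proposition
\ref{smallsmall}, and it gives the stated formulas with $\beta=b_1-b_2$. If one
factor is large, Lemma \ref{large} gives $\beta$ directly. If both are small, use
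$2\beta=e_d-\chi$ and Proposition \ref{smallsmall}.
\end{proof}

The forms in \cite{FL} are written with reducible spaces of functions. The same
computation counts maps into the full space of $V_\nu$-valued polynomials.

\begin{prop}  \label{dualverma}
In the notation of Theorem \ref{main}, $\dim\Hom(L\otimes L',M(\nu)^\vee)=m(\nu)$,
with two exceptions. For $\nu=\lambda_d(F)$ the dimension is $m_d+\beta$. For $d=4$,
$L=L_1(F_1)$, $L'=L_1(F_2)$ and $\nu=\lambda_3(F)$ it is $m_3+[F_1\otimes F_2:F]$.
\end{prop}

\begin{proof}
The dimension is $h_0(\nu)$. Apply \eqref{euler}, Lemma \ref{walls}, part 1 of
Proposition \ref{count} and the values of $b_2$ found in Section \ref{S5}.
\end{proof}

\subsection{Forms Involving the $n$-Regular Functions}

Subsection 7.1 of \cite{FL} proves the vanishing of one particular conformally
invariant form. Theorem \ref{main} rules out every such form.

\begin{cor}  \label{nogo}
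Let $\g g=\g{sl}(4,\BB C)$ and $n\ge1$. If $L$ and $L'$ are any infinite-dimensional
irreducible lowest weight modules, there is no non-zero invariant form on
$L\times L'\times{\cal F}_n^{\pm}$ or on $L\times L'\times{\cal G}_n^{\pm}$. There is
also none on any three spaces of harmonic, $n$-regular or quasi regular functions,
each taken regular at the origin or at infinity.
\end{cor}

\begin{proof}
All the function spaces named are small modules or duals of small modules.
\end{proof}

For the rest of this subsection let $\g g=\g{sp}(4,\BB C)$. For all
infinite-dimensional irreducible $L$ and $L'$, Theorem \ref{main} gives
\begin{equation}  \label{nreg}
N(L,L';{\cal F}_n^+)=\begin{cases}m(\frac32;\frac12)&\text{if $n=1$},\\
m(2-\frac n2;\frac n2)-m(1-\frac n2;\frac n2-1)+\beta&\text{if $n\ge2$}.\end{cases}
\end{equation}

\begin{cor}  \label{table}
Let $L$ and $L'$ be chosen from ${\cal H}^+_{3-dim}$, ${\cal V}^+_{3-dim}$,
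${\cal U}^+_{res}$ and ${\cal F}^+_k$, $k\ge1$. The space of invariant forms on
$L\times L'\times{\cal F}_n^-$ is one-dimensional in the following cases, and zero
in all others:
\begin{enumerate}
\item $L=L'={\cal H}^+_{3-dim}$ or $L=L'={\cal V}^+_{3-dim}$, and $n$ is even;
\item $\{L,L'\}=\{{\cal H}^+_{3-dim},{\cal V}^+_{3-dim}\}$, and $n$ is odd;
\item $L=L'={\cal U}^+_{res}$, and $n=2$.
\end{enumerate}
\end{cor}

\begin{proof}
When both factors are small, this is the Flato-Fronsdal theorem \cite{FF}. In all
other cases $\beta=0$. If exactly one factor is small, all twists in $L\otimes L'$
lie in $\frac12+\BB Z$, while the weights in \eqref{nreg} have integer twist. If both
are large and one of them is some ${\cal F}_k^+$, all energies in $L\otimes L'$ are
at least $2$, while those in \eqref{nreg} are at most $\frac32$. Finally,
${\cal U}^+_{res}\otimes{\cal U}^+_{res}$ has integer spins and energies at least
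$1$. So the only non-zero term in \eqref{nreg} is $m(1;1)=1$, for $n=2$.
\end{proof}

The forms of Subsections 7.6 and 7.5 of \cite{FL} pair their middle argument with
the symmetric part of the product of two spinor valued functions. They therefore
correspond to the maps
\[
{\cal V}^+_{3-dim}\otimes{\cal V}^+_{3-dim}\to M(2;1)^\vee,\qquad
{\cal U}^+_{res}\otimes{\cal U}^+_{res}\to M(1;1)^\vee.
\]
Each is unique up to a scalar, by Proposition \ref{dualverma}. The first has image
${\cal F}_2^+$. The second is onto, and its target has the quotient ${\cal F}_2^+$.
This gives the forms \eqref{FL-forms}.

Next we let the weight of the spinor valued functions vary. The module
$L(\Delta;\frac12)$ is infinite-dimensional unless $\Delta=-\frac12,-\frac32,\dots$.

\begin{cor}  \label{spinor}
Let $L=L(\Delta;\frac12)$ be infinite-dimensional. The space of invariant forms on
$L\times L\times{\cal F}_2^-$ has dimension
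\[
N(L,L;{\cal F}_2^+)=\begin{cases}1&\text{if $\Delta=1$ or $\Delta=\frac12$},\\
2&\text{if $\Delta=0,-1,-2,\dots$},\\0&\text{otherwise}.\end{cases}
\]
\end{cor}

\begin{proof}
Here $F=\BB C$, and $\lambda_0,\dots,\lambda_3$ are $(0;0)$, $(1;1)$, $(2;1)$,
$(3;0)$. By Theorem \ref{blocks}, $L$ is small for $\Delta=1,0,-1,\dots$, and it is
an irreducible generalized Verma module otherwise. In the latter case $\beta=0$, and
$m_0=m_1=0$ unless $1-2\Delta\in\BB Z_{\ge0}$. This leaves only $\Delta=\frac12$,
which was treated in Corollary \ref{table}.

For small $L$ we have $\ch L=\ch M(\Delta;\frac12)-\ch M(3-\Delta;\frac12)$. Let
$c_j(k)$ be the multiplicity of spin $j$ in the tensor product of two copies of spin
$\frac12$ with the polynomials of degree $k$ on $\BB C^3$. These polynomials contain
the spins $k,k-2,\dots$ once each. Hence $c_0(k)=1$ for $k\ge0$, $c_1(0)=1$, and
$c_1(k)=2$ for $k\ge1$. Of course $c_j(k)=0$ for $k<0$. By \eqref{CG},
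\[
m(\delta;j)=c_j(\delta-2\Delta)-2c_j(\delta-3)+c_j(\delta-6+2\Delta).
\]
So $(m_0,m_1,m_2,m_3)$ equals $(0,0,1,-1)$ for $\Delta=1$, and $(1,2,2,-1)$ for
$\Delta\le0$. In both cases $\chi=-2$ and $\beta=1$. Now $N=m_1-m_0+\beta$.
\end{proof}

\subsection{Forms with a Finite-Dimensional Factor}

For three finite-dimensional factors the problem is classical. With exactly two
there are clearly no forms. With exactly one, there are no forms if the other two
factors are both of lowest weight, by Lemma \ref{torsion}. It remains to count the
forms on $F_1\times L\times(L'')^*$, where $F_1$ is irreducible and $L$, $L''$ are
infinite-dimensional. They form a space of dimension
\[
N=\dim\Hom(L'',F_1\otimes L)=\dim\Hom(L,F_1^*\otimes L'').
\]
In this subsection $m=m_{F_1\otimes L}$. If $L=L_p(F_2)$ and $L''=L_p(F)$ with the
same index $p$, put $\gamma=[F_1\otimes F_2:F]$. Otherwise put $\gamma=0$.

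\begin{prop}  \label{finite}
If one of $L$, $L''$ is small and the other is large, then $N=0$.
\begin{enumerate}
\item
Let both be large. If $L$ is a generalized Verma module, then $N$ is given by the
first display of Theorem \ref{main} with $\beta=0$. If $L=L_{d-1}(F_2)$, it is given
by that display with $\beta=[F_1\otimes F_2:F]$. If $d=3$, $L=L_1(F_2)$ and
$L''=L_1(F)$, then $N=m_0+\gamma$. The other cases follow by interchanging $L$ and
$L''$.
\item
Let both be small. Then
\[
N=\begin{cases}m(\nu)&\text{if $L''=L(\nu)$ is in a short block},\\
m_0+\gamma&\text{if $d=4$ and $L''=L_1(F)$},\\
\frac12\bigl(m(\lambda_p)+m_1-m_0+\gamma\bigr)
&\text{if $d=4$ and $L''=L_p(F)$, $p=2,2'$}.\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
The module $X=F_1\otimes L$ is a torsion module if $L$ is small, and it is good if
$L$ is large. This proves the first assertion.

1. In the first two cases, $H_q(X)=0$ for $q\ge2$, and $H_1(X)$ is $0$ or
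$H_d(F_1\otimes F_2)$ by \eqref{shift}. So Lemma \ref{walls} and Proposition
\ref{count} apply. In the third case $H_q(X)=H_{q+1}(F_1\otimes F_2)$ for $q\ge1$.
The terms of \eqref{ss} with $q\ge1$ therefore sit at $(2,1)$ and $(3,2)$, and each
has dimension $\gamma$. Hence $e_0=e_6=0$ and $e_1=e_5=\gamma$. Counting cocycles as
before gives $N=z_1=m_0+\gamma$.

2. The first line follows from Lemma \ref{short}. Let $d=4$, and consider the
additive functions
\begin{align*}
\phi_1(Y)&=\dim\Hom(L_1(F),Y)-m_Y(\lambda_0),\\
\phi_p(Y)&=2\dim\Hom(L_p(F),Y)-m_Y(\lambda_p)-m_Y(\lambda_1)+m_Y(\lambda_0),
\qquad p=2,2'.
\end{align*}
We must show that $\phi_p(X)=\gamma$ when $L''=L_p(F)$. By \eqref{small-seq},
$\phi_p(L_{p'}(F))=\delta_{pp'}$. So by Lemma \ref{reduction} it suffices to show
that each $\phi_p$ vanishes on ${\cal C}$.

By Lemma \ref{short}, ${\cal H}$ is projective in the category of torsion modules of
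finite length. Hence so is every module in ${\cal C}$. Translate the small modules on
the walls $a=b$, $b=c$, $b=-c$ into the block of $F$. This gives self-dual modules
$P_1,P_2,P_{2'}\in{\cal C}$. Their coefficients $m$ at
$(\lambda_0,\lambda_1,\lambda_2,\lambda_{2'})$ are
\[
(1,1,0,0),\qquad(0,1,1,-1),\qquad(0,1,-1,1).
\]
The characters show that translation to the wall belonging to $P_p$ sends $L_p(F)$
to the small module on that wall. It kills $F$ and the other two small modules. By
adjunction, $P_p$ is the projective cover of $L_p(F)$ among torsion modules. Being
self-dual, it has socle $L_p(F)$. Thus every $\phi_p$ vanishes on $P_1$, $P_2$ and
$P_{2'}$.

A module in ${\cal C}$ has no finite-dimensional quotient, because
$F_0\otimes{\cal H}$ is self-dual and has no $\g p^+$-invariant vectors. So its
component in the block of $F$ is a direct sum of copies of $P_1$, $P_2$, $P_{2'}$.
\end{proof}

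\end{document}
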